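# Sign Change of the KPZ Nonlinearity with Driving Force on Vicinal Surfaces in Interface-Limited Crystal Growth

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of the restricted solid-on-solid (RSOS) model show a crossover from a Berezinskii–Kosterlitz–Thouless (BKT) rough surface to a Kardar–Parisi–Zhang (KPZ) rough surface as the driving force $\Delta\mu$ increases. This has been regarded as conflicting with Wolf's criterion, which assigns the class by the sign of the Hessian determinant of the surface velocity. We prove that in this model the driving force itself changes that sign. The result holds at low temperatures near the (001) and (111) surfaces, with derivatives taken as second differences. For slope $p$, the low-temperature kinetic coefficient in linear response is $(\sqrt2p/4)[1+\pi^2p^2/6+o(p^2)]$, uniformly in large system sizes. Crowding therefore accelerates the steps, and the velocity is saddle-shaped, which is the BKT case. For $k_BT\ll\Delta\mu\le\epsilon$, where $\epsilon$ is the ledge energy, crowding retards the steps and both curvatures are negative, which is the KPZ case. The theorems concern the velocity; their translation into roughness relies on Wolf's criterion.

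## Introduction

A vicinal surface at equilibrium is BKT-rough: its squared width grows as the logarithm of the system size. A growing surface may instead be KPZ-rough, with a width that grows as a power [1]. Wolf's renormalization analysis [2] decides between the two through the dependence of the velocity $V$ on the slope. If the principal curvatures of $V$ have the same sign, the surface is KPZ-rough. If their signs are opposite, it is BKT-rough.

Akutsu [3] simulated the RSOS model for interface-limited growth and found a crossover between these behaviours at a driving force $\Delta\mu_{co}$, at fixed slope. She concluded that $\Delta\mu$ is a relevant parameter and that Wolf's criterion does not account for it. Later simulations mapped kinetic roughening diagrams and related KPZ roughness to the jamming of steps [4]. These results are numerical.

In the exactly treated models, the drive does not affect the sign. Dimer dynamics with long jumps have a saddle-shaped velocity [5–7], and cube stacking without evaporation has a convex or concave one [7,8]. For the untilted single-step model with evaporation, simulations indicate that the logarithmic behaviour at weak drive is a transient [9]. We know of no earlier derivation of a change of Wolf's sign with the driving force.

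In this article, such a change is derived for the model of Ref. [3]. The main step is to calculate the kinetic coefficient to third order in the step density, although the dynamics is not exactly solvable. The third-order term is positive, so jamming is absent at weak drive. At strong drive the interaction between steps has the opposite effect.

It should be noted that we do not calculate the surface width. Also, the strong-drive result holds in the thermodynamic limit, whereas the weak-drive result is one of linear response, in which $\Delta\mu\to0$ is taken before the system size diverges.

## Model and Calculations

The integer heights $h(x)$, $x\in\mathbb Z^2$, differ by at most one between nearest neighbours, and

$$\mathcal H=\epsilon\sum_{\langle x,y\rangle}|h(x)-h(y)|-\Delta\mu\sum_xh(x).$$

At each site, attachment and detachment are each attempted at rate one and accepted by the Metropolis rule. Put $f=\Delta\mu/k_BT$. An allowed attachment at a site with $k$ higher neighbours, and an allowed detachment at a site with $k$ lower neighbours, have the rates

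$$r_k^\pm=\min\{1,\ e^{\pm f+2(k-2)\epsilon/k_BT}\}.\tag{1}$$

We take $\Delta\mu>0$. Recession is equivalent to growth under $h(x)\to-h(-x)$.

Let $p$ and $r$ be the slopes along $[110]$ and $[1\bar10]$. The slopes along the lattice axes are $p_{1,2}=(p\pm r)/\sqrt2$, and the step density is $\rho=p_1+p_2=\sqrt2p$. The periodic system has $2L^2$ sites and $N=\rho L$ steps:

$$h(x+(L,L))=h(x)+N,\qquad h(x+(L,-L))=h(x)+(p_1-p_2)L .$$

Only sizes that make these shifts integers are considered. Let $V_L(p,r)$ be the steady velocity. For a fixed rational $\delta\in(0,1)$, we measure Wolf's coefficients at $r=0$ by

$$\lambda_\parallel=\frac{V_L(p+\delta p,0)+V_L(p-\delta p,0)-2V_L(p,0)}{(\delta p)^2},\qquad
\lambda_\perp=\frac{V_L(p,\delta p)+V_L(p,-\delta p)-2V_L(p,0)}{(\delta p)^2}.$$

The mixed difference vanishes by reflection symmetry. Below, $C$ and $c$ are positive constants that may depend on $\delta$.

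**Low-temperature limit.** Let $T\to0$ at fixed $f$. Then $r_k^\pm\to0$ for $k\le1$. The configurations with

$$R(x)=h(x+e_1)-h(x)\in\{0,1\},\qquad U(x)=h(x+e_2)-h(x)\in\{0,1\}$$

form a closed set. Write $R'(x)=R(x-e_1)$ and $U'(x)=U(x-e_2)$. An atom attaches at rate $1$ where $(R,U,R',U')=(1,1,0,0)$, and detaches at rate $q=e^{-f}$ where $(R,U,R',U')=(0,0,1,1)$. This is the single-step model.

Its equilibrium measure is uniform on the set $\Omega$ of such configurations modulo vertical shifts. The map $h(x_1,x_2)\to h(-x_1,x_2)+x_1$ preserves the dynamics and sends $p_1$ to $1-p_1$, and similarly for $p_2$. Hence the neighbourhoods of the (001) and (111) surfaces are equivalent.

**Steps.** Put $n=x_1-x_2$ and $s=x_1+x_2$. Step $j$ separates $\{h<j\}$ from $\{h\ge j\}$ and crosses column $n$ at $s=X_j(n)$. Its increments $\sigma_j(n)=X_j(n+1)-X_j(n)=\pm1$ have mean $v=-r/p$. The sites with $R=U=1$ correspond to the local maxima of the $X_j$, which we call *kinks*.

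Two steps cannot share a segment, but they can meet at the centre of a plaquette. We call this a *contact*. It occurs when $h(x+e_1+e_2)-h(x)=2$, and it forces the next increments of both steps.

## Results

### $\Delta\mu$ and $T$ dependence

**Theorem 1 (weak drive).** In the single-step model, let $m_L=\partial V_L/\partial f|_{f=0}$. For small $p$, $|r|\le\delta p$, and all $L\ge L_0(p,r)$,

$$m_L(p,0)=\frac{\sqrt2\,p}{4}\Big[1+\frac{\pi^2p^2}{6}+O\big(p^{5/2}\ln^4p\big)\Big],\qquad
m_L(p,r)=\frac{p^2-r^2}{2\sqrt2\,p}+O\big(p^2|\ln p|^5\big).\tag{2}$$

The error constants do not depend on $L$. Thus, to first order in $f$ and to leading order in $p$,

$$\lambda_\parallel=\frac{\pi^2p}{2\sqrt2}\,f,\qquad \lambda_\perp=-\frac{f}{\sqrt2\,p},\qquad\lambda_\parallel\lambda_\perp=-\frac{\pi^2}{4}f^2 .\tag{3}$$

**Theorem 2 (strong drive).** For $q=0$, the limit $V=\lim_LV_L$ is concave on $0<p_1,p_2<1$. For $p\to0$ at fixed $r/p$, it equals $(p^2-r^2)/(2\sqrt2p)+o(p)$. Moreover, $V(p,0)<\sqrt2p/4$ for every $p$.

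**Theorem 3 (sign change).** There are arbitrarily small slopes $p$ for which constants $L_0$ and $f_2$ exist such that, for every $L\ge L_0$, the RSOS model has the following properties.

1. If $f_2k_BT\le\Delta\mu\le\epsilon$, then $\lambda_\parallel<0$ and $\lambda_\perp<0$. This also holds for $L=\infty$.
2. There is $f_1=f_1(L)>0$ such that, for each $f\in(0,f_1]$ and all sufficiently low $T>0$, we have $\lambda_\parallel>0>\lambda_\perp$ at $\Delta\mu=fk_BT$.

At low temperatures, $\lambda_\parallel$ therefore vanishes at some $\Delta\mu_{co}$ between $f_1k_BT$ and $f_2k_BT$. The same statements hold at the slope $\sqrt2-p$, with the same slope increment $\delta p$.

### $L$ dependence

We first control the dependence on size and rates. The argument is of a standard kind for order-preserving growth (compare Ref. [10]).

**Lemma 1.** Let the rates $r_k^\pm\in[0,1]$ be nondecreasing in $k$. Let $G_t$ be the mean of $h_t(0)$ on the infinite lattice, started from $\lfloor\mathbf p\cdot x\rfloor$, where $\mathbf p=(p_1,p_2)$. Then $V=\lim G_t/t$ exists, and for integers $t\ge2$ and $L\ge Ct$,

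$$|V-G_t/t|+|V_L-G_t/t|\le Ct^{-1/20}\ln t .\tag{4}$$

Also, $(h_t(x)-\mathbf p\cdot x)/t\to V$ in probability, uniformly in $x$. Both $V$ and $V_L$ are continuous in the rates, and $V_L\to V$ uniformly in the rates.

*Proof.* Use the same attempt times and acceptance variables for all initial states. Each update then preserves the order of heights and commutes with vertical shifts.

The height $h_t(x)$ depends on the initial state only in the random set $B(x)$ reached from $x$ by chains of attempts at neighbouring sites, followed backward in time. Counting chains shows that the radius of $B(x)$ exceeds $\ell$ with probability at most $(Ct/\ell)^\ell$.

Freeze the sites beyond distance $Ct$, and keep at most $t^{1/10}$ attempts per site in each unit time interval. This alters $h_t(0)$ with probability at most $Ce^{-ct^{1/10}}$. In the truncated process, resampling one time interval changes $h_t(0)$ by at most $2t^{1/10}$. The bounded-difference inequality gives

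$$P\big(|h_t(0)-G_t|>2t^{2/3}\big)\le Ce^{-ct^{1/10}} .\tag{5}$$

Put $\theta=t^{-19/20}$. Since $|h_t(0)|$ is at most a Poisson variable of mean $2t$, Eq. (5) and Hölder's inequality yield

$$E\big[|B(0)|\,e^{\theta|h_t(0)-G_t|}\big]\le Ct^2.$$

The same bounds hold for $h_t(x)-\mathbf p\cdot x$ at any site, and in the periodic system if $L\ge Ct$.

Let $w_i(x)=h_{it}(x)-\mathbf p\cdot x-iG_t$. Order preservation gives

$$w_{i+1}(x)\le\max_{y\in B(x)}w_i(y)+\big(\hat h_t(x)-\mathbf p\cdot x-G_t\big)+2 .$$

Here $\hat h$ starts from the plane. Both $\hat h$ and $B$ use the attempts of the new time block, so they are independent of $w_i$. Bounding the maximum of exponentials by their sum, we find $\sup_xEe^{\theta w_i(x)}\le C(Ct^2)^i$. The same holds for $-w_i$. Jensen's inequality now gives the existence of $V$ and Eq. (4), and Eq. (5) gives the convergence in probability.

The mean $G_t$ is continuous in the rates, so Eq. (4) gives the continuity of $V$. For fixed $L$, every configuration is within $CL$ of a plane. Hence $V_L$ does not depend on the initial state and is within $CL/t$ of the mean velocity up to time $t$, which is continuous in the rates. ∎

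*Proof of Theorem 3 from Theorems 1 and 2.* For $q=0$, the function $g(p)=V(p,0)-\sqrt2p/4$ is concave, negative, and $o(p)$. If its second difference vanished for all small $p$, then $g$ would be affine near zero, and hence zero there. So $\lambda_\parallel<0$ for arbitrarily small $p$, and by continuity we may take $\rho$ rational. Theorem 2 also gives $\lambda_\perp<0$ for small $p$.

If $f_2k_BT\le\Delta\mu\le\epsilon$, all the rates (1) are within $e^{-f_2}$ of their values in the $q=0$ limit. Statement 1 follows from Lemma 1.

For fixed $L$, the single-step model has $V_L=fm_L+O(f^2)$. Theorem 1 and the continuity of $V_L$ as $T\to0$ give statement 2. The case $\sqrt2-p$ follows from the symmetry of the single-step model. ∎

### Kinetic coefficient

Let $A$ be the equilibrium density of sites at which an atom can attach, and let $\chi$ be the density of contacts per site.

**Lemma 2.** If $p_1,p_2\le1/4$ and $\chi\le\chi_0\le1/2$, then

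$$A-C\chi_0\ln^4\chi_0\le m_L\le A .$$

The proof uses the Dirichlet and Thomson principles; see Ref. [11] for the linear response of interfaces. The trial flow consists of the tower moves of Luby, Randall, and Sinclair [12]. Related irreversible six-vertex dynamics appear in Ref. [13].

*Proof.* A *flow* is a function $w(e)$ of the allowed attachments $e=(h\to h^x)$. Its divergence at $h$ is the outflow minus the inflow. Put

$$\langle w\rangle=\frac1{2L^2|\Omega|}\sum_ew(e),$$

so that $A=\langle1\rangle$.

*Linear response.* Expand the stationary measure as $|\Omega|^{-1}(1+f\phi+\cdots)$, in each communicating class if there are several. To first order, the probability current through $e$ is $f\xi(e)/|\Omega|$, where

$$\xi(e)=1-\phi(h^x)+\phi(h).$$

The flow $\xi$ has zero divergence, and $m_L=\langle\xi\rangle$. Summation by parts gives $\langle w(1-\xi)\rangle=0$ for every divergence-free $w$. Taking $w=\xi$ yields

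$$A-m_L=\langle(1-\xi)^2\rangle\ge0.$$

If $w=1+\omega$ is divergence-free, then $A-m_L=-\langle\omega(1-\xi)\rangle$. By the Cauchy–Schwarz inequality,

$$0\le A-m_L\le\langle\omega^2\rangle .\tag{6}$$

*Trial flow.* Going round a plaquette gives $(R-U)(x)=(R'-U')(x+e_1+e_2)$. Squaring and summing, we obtain

$$\sum_xRU=\sum_xR'U'.\tag{7}$$

Call a site a *blocked attachment* if $RU=1$ and $R'+U'=1$. Call it a *blocked detachment* if $R'U'=1$ and $R+U=1$. Let $B_+$ and $B_-$ count these sites, and let $n_+$ and $n_-$ count the allowed attachments and detachments. Sites of type $(1,1,1,1)$ cancel in Eq. (7), leaving

$$n_++B_+=n_-+B_-.\tag{8}$$

Suppose that $x$ has type $(1,1,1,0)$. The two plaquettes adjoining the bond from $x-e_1$ to $x$ force $x-e_1$ to have $R=U=1$ and $U'=0$. Continuing to the left, we reach a site $x-ke_1$ of type $(1,1,0,0)$, because $p_1<1$.

Atoms can now be attached successively at $x-ke_1,\dots,x$. We call this sequence a *tower*. Afterwards, $x-ke_1$ has type $(1,0,1,1)$ and is a blocked detachment. The corresponding construction for detachments reverses the sequence. Sites of type $(1,1,0,1)$ are treated in the same way along $e_2$.

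Thus $B_+$ towers start at each configuration and $B_-$ towers end there. Let $\omega(e)$ be the number of towers containing $e$. Its divergence is $B_+-B_-$, while that of the constant flow is $n_+-n_-$. By Eq. (8), $1+\omega$ is divergence-free.

*Size of the trial flow.* Suppose that $e=(h\to h^x)$ belongs to a tower. If it is not the last move, $h$ has a contact at the plaquette to the upper right of $x$. If it is not the first move, $h^x$ has a contact at the plaquette to the lower left. Hence $\langle\mathbf 1_{\omega\ne0}\rangle\le2\chi$.

A tower through $e$ is specified by its direction and the numbers of earlier and later moves. Therefore $\omega(e)\le2(\ell+1)^2$. Here $\ell$ is the longest of the four runs of unit increments that start at $x$ or end at $x-e_i$, in direction $e_i$, $i=1,2$.

To bound $\ell$, we use the martingale argument of Ref. [14]. Reveal $k$ successive increments along a row. The configurations are closed under pointwise maxima and minima. By Holley's inequality [15], raising the prescribed heights by amounts between zero and one raises every conditional mean height by an amount between zero and one.

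Each revealed increment therefore moves the conditional mean of the total increment within an interval of length one. By Hoeffding's inequality, all $k$ increments equal one with probability at most $e^{-2k(1-p_i)^2}\le e^{-k}$. Consequently, for any $k_0$,

$$\langle\omega^2\rangle\le8\chi(k_0+1)^4+16\sum_{k>k_0}(k+1)^4e^{-k}.$$

Choose $k_0=\lceil\ln(1/\chi_0)\rceil$ and use Eq. (6). ∎

### $p$ dependence

It remains to calculate $A$ and $\chi$. An overbar denotes the equilibrium mean, averaged over the $N$ steps and the $2L$ columns. Terms that vanish as $L\to\infty$ are absorbed in the errors by taking $L\ge L_0(p,r)$.

Put $\Gamma=\overline{\sigma_j(n-1)\sigma_j(n)}$. The kink density per site is $\rho(1-\Gamma)/4$. A kink that cannot accept an atom is next to a contact, so

$$A=\frac\rho4(1-\Gamma)+O(\chi).\tag{9}$$

**Lemma 3.** Let $\kappa=\pi^2\rho^2/12$. For small $\rho$,

$$\begin{aligned}
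\Gamma&=v^2+O(\rho|\ln\rho|),&\chi&=O(\rho^2|\ln\rho|)&&\text{if }|v|\le\delta,\\
\Gamma&=-\kappa+O(\rho^{5/2}),&\chi&=O(\rho^{7/2})&&\text{if }v=0 .
\end{aligned}$$

Theorem 1 follows by inserting these estimates into Eq. (9) and Lemma 2.

*Proof.* Fix $h(0)=0$ and write $X(n)=(X_1(n),\dots,X_N(n))$. Given $X(0)$, the successive columns form a Markov chain. Define the forward and backward drifts

$$\beta_j(n)=E[\sigma_j(n)\mid X(n),X(0)],\qquad\beta'_j(n)=E[-\sigma_j(n-1)\mid X(n),X(0)].$$

The Markov property gives

$$\Gamma=-\overline{\beta\beta'}+O(1/L).\tag{10}$$

At a contact, $|\beta|=1$.

Let $H$ denote Shannon entropy, and define the entropy deficit per step segment by

$$D=\ln2-\frac{\ln|\Omega|-H(X(0))}{2LN},\qquad H(X(0))\le L\ln3 .$$

A variable $\pm1$ with mean $\beta$ has entropy $\ln2-I(\beta)$, where $I''\ge1$ and $I(\beta)\ge\beta^2/2+\beta^4/12$. The chain rule over columns, in either direction, and subadditivity over steps give

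$$\overline{I(\beta)}\le D,\qquad\overline{I(\beta')}\le D.\tag{11}$$

*General $v$.* Start from the planar configuration, whose steps are $2/\rho+O(1)$ apart. Cut each step into pieces of $\lfloor1/(4\rho)\rfloor$ columns, and permute the increments within each piece arbitrarily. No contacts arise. Stirling's formula gives

$$D\le I(v)+O(\rho|\ln\rho|).$$

Since $\overline\beta=v$ and $\overline{\beta'}=-v$, Eq. (11) shows that $\overline{(\beta-v)^2}$ and $\overline{(\beta'+v)^2}$ are $O(\rho|\ln\rho|)$. Equation (10) then gives the estimate for $\Gamma$. The estimate for $\chi$ follows because $|\beta-v|\ge1-\delta$ at a contact.

*The deficit at $v=0$.* We use the free-fermion description of steps [16]. The function

$$\psi(X)=\prod_{i<j}\sin\frac{\pi(X_j-X_i)}{2L}$$

is proportional to $\det(e^{ik_aX_j})$, with $k_a=\pi a/L$ and $a=-(N-1)/2,\dots,(N-1)/2$. Hence

$$\sum_{\sigma\in\{\pm1\}^N}\psi(X+\sigma)=\Lambda\psi(X),\qquad\Lambda=\prod_a2\cos k_a .$$

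The function $\psi$ is positive for separated steps and vanishes at contacts. Starting from a maximum of $\psi$, there are thus at least $\Lambda^L$ contact-free continuations over $L$ columns. They have at most $2^L(2L+1)$ different endpoints.

Join one continuation to the reversal of another with the same endpoint. The Cauchy–Schwarz inequality gives $|\Omega|\ge\Lambda^{2L}/[2^L(2L+1)]$. Since $\sum_ak_a^2\le N\kappa$, we have $2D\le\kappa+O(\rho^4)$. With Eq. (11),

$$\overline{\beta^2}+\tfrac16\overline{\beta^4}\le2D\le\kappa+O(\rho^4).\tag{12}$$

*Identification of the drift at $v=0$.* We now show that $\overline{\beta^2}$ almost reaches this upper bound. Put $K=\lceil\rho^{-1/2}\rceil$, and spread the steps apart by setting $Y_j=X_j+Kj$ on a ring of length $M=2L+KN$. Define

$$\Phi=\sum_{i<j}\ln\sin\frac{\pi(Y_j-Y_i)}M,\qquad u_j=\frac{\partial\Phi}{\partial Y_j},\qquad a_{ij}=\frac{(\pi/M)^2}{\sin^2[\pi(Y_j-Y_i)/M]} .$$

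Let $a_j=\sum_{i\ne j}a_{ij}$ and $Q=\overline{a_j}/2$. All gaps are at least $K$, so $a_j\le C/K^2$.

Being a determinant of plane waves, $e^\Phi$ is an eigenfunction of the Laplacian. This gives the identity [17]

$$\sum_ju_j^2=\sum_ja_j-\Big(\frac\pi M\Big)^2\frac{N(N^2-1)}3 .$$

Therefore

$$\overline{u^2}=2Q-\kappa',\qquad\kappa'=\frac{\pi^2(N^2-1)}{3M^2}=\kappa+O(K\rho^3).\tag{13}$$

Taylor's formula, with all gaps at least $K$, gives

$$\Phi(X+\sigma)-\Phi(X)=\sum_ju_j\sigma_j-\sum_{i<j}a_{ij}(1-\sigma_i\sigma_j)+O\Big(K^{-1}\sum_ja_j\Big).$$

The left side sums to zero over the columns. Hence

$$\overline{u\beta}=Q-J+O(Q/K),\qquad J=\overline{\sigma_j\textstyle\sum_{i<j}a_{ij}\sigma_i}.$$

To bound $J$, let $\gamma_j$ be the conditional mean of $\sigma_j(n)$ given $X(n)$, $X(0)$, and $\sigma_1(n),\dots,\sigma_{j-1}(n)$. The chain rule gives $\overline{I(\gamma)}=D$, so $\overline{\gamma^2}\le2D$. It follows that

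$$|J|\le\overline{|\gamma_j|a_j}\le\big(2D\cdot2QC/K^2\big)^{1/2}\le C(D+Q)/K .$$

We conclude that

$$\overline{u\beta}=Q+O\big((D+Q)/K\big).\tag{14}$$

Insert Eqs. (12)–(14) into $\overline{(\beta-u/2)^2}\ge0$. This gives $Q/2\le2D+O((D+Q)/K)$, and hence $Q=O(\rho^2)$. Equations (13) and (14) then yield

$$\overline{(\beta-u)^2}=\overline{\beta^2}-\kappa+O(\rho^{5/2}).$$

Comparing this with Eq. (12), we obtain

$$\overline{(\beta-u)^2}=O(\rho^{5/2}),\qquad\overline{\beta^4}=O(\rho^{5/2}),\qquad\overline{\beta^2}=\kappa+O(\rho^{5/2}).$$

Reading the columns backward gives the same estimates for $\beta'$, with the same $u$. Thus $\overline{(\beta-\beta')^2}=O(\rho^{5/2})$, and so $\overline{\beta\beta'}=\kappa+O(\rho^{5/2})$. Equation (10) gives $\Gamma$. Finally, $\chi\le\rho\,\overline{\beta^4}=O(\rho^{7/2})$. ∎

### Surface velocity at strong drive

*Proof of Theorem 2.* Let $q=0$.

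*Concavity.* This is the usual consequence of the last-passage structure [7,8]. An attempt at $x$ replaces $h(x)$ by

$$\min_{i=1,2}\min\{h(x+e_i),\,h(x-e_i)+1\},$$

so the evolution commutes with pointwise minima.

Let $\mathbf p$ be the midpoint of two distinct slopes $\mathbf p'$ and $\mathbf p''$, with velocities $V'$ and $V''$. The surfaces started from the three planes satisfy $h_t\ge\min(h'_t,h''_t)$. Evaluate this at a site where $(\mathbf p'-\mathbf p'')\cdot x=(V''-V')t+O(1)$. Lemma 1 gives $V\ge(V'+V'')/2$. Since $V$ is bounded, it is concave.

*Dilute limit.* Assign the attempts to the pairs $(j,n)$ instead of the sites, which does not change the law. The update becomes

$$X_j(n)\to\max\{X_j(n-1),\,X_j(n+1),\,X_{j-1}(n-1)+2,\,X_{j-1}(n+1)+2\}-1 .$$

This rule is local in $(j,n)$, preserves order, commutes with shifts, and changes $X$ by at most two. The proof of Eq. (4) therefore applies to $X$, with constants independent of $\rho$. It also applies to an isolated step. If $c_*$ is the speed at which $X$ decreases, then $V=\rho c_*/2$.

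At fixed $t$, the probability that the neighbouring steps affect $X_0(0)$ tends to zero as $\rho\to0$. By Eq. (4), $c_*$ tends to the speed of an isolated step.

An isolated step is a totally asymmetric exclusion process. On a ring its steady state is uniform, so its speed tends to $(1-v^2)/2$ as the ring grows. Thus $V=\rho(1-v^2)/4+o(\rho)$, as claimed.

*Strict retardation.* Let $v=0$. At any time $t$ we have $X_j(n)\ge X_j(0)-|n|$, and blocking only slows a step. During a further time $\tau$, therefore, $X_j(0)$ decreases by at most $Z_j$. Here $Z_j$ is the displacement of the tip of an isolated step that starts from a wedge and uses the same attempts. The $Z_j$ are independent and identically distributed.

Johansson's theorem [18] states that $(\tau/2-Z_j)/\tau^{1/3}$ converges in law to a positive multiple of a Tracy–Widom variable, whose support is the whole line. Hence

$$P(Z_j\le\tau/2-\tau^{1/3})\ge c$$

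for large $\tau$. Also, $EZ_j\le2\tau$. With $k=\lceil C\ln\tau\rceil$ and $C$ large enough, it follows that

$$E\min_{0\le i\le k}Z_{j-i}\le\tau/2-\tau^{1/3}+1 .$$

Since the steps are ordered,

$$X_j(0;t+\tau)\ge X_{j-k}(0;t)-\min_{0\le i\le k}Z_{j-i}.$$

Take expectations and iterate, using the initial spacing $2/\rho$. This gives

$$c_*\le\frac12-\frac{\tau^{1/3}-1-2k/\rho}{\tau}.$$

For large $\tau$ the right side is less than $1/2$. Hence $V(p,0)<\rho/4=\sqrt2p/4$. ∎

## Discussion

The sign change results from two competing effects of neighbouring steps. At weak drive, the steps keep their equilibrium statistics. Entropic repulsion makes successive segments anticorrelated, which increases the number of kinks per step by the fraction $\pi^2\rho^2/12$. Contacts are too rare to compensate for this increase. At strong drive, a fast step is held up by a slow one ahead of it, and the net effect is a retardation. This is the regime of the step jamming observed in Ref. [4]. Neither effect requires ad-atoms or islands on the terraces.

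The coefficient in Eq. (2) has an independent check. The long-jump lozenge dynamics has the velocity $\sin\pi p_1\sin\pi p_2/[\pi\sin\pi(p_1+p_2)]$ [5,6]. Laslier and Toninelli [19] found a mobility proportional to this function for a reversible tower dynamics. Its expansion at $p_1=p_2$ agrees with Eq. (2) through order $p^3$. Theorem 1 establishes these terms for the single-atom dynamics, in which no pushing moves occur.

The results also remove the difficulty with Wolf's criterion raised in Ref. [3]. There, the transverse coefficient was taken to be $(\partial V/\partial p)/p$, which presumes that $V$ depends only on the magnitude of the slope. In the present regime that expression is positive, whereas $\lambda_\perp$ is negative. The actual coefficients are unchanged when $p$ is replaced by $\sqrt2-p$.

At the central slope $p=1/\sqrt2$, the symmetry $p_1\to1-p_1$ of the single-step model gives $\lambda_\parallel=\lambda_\perp$ for every drive. A saddle is impossible there. Unless both coefficients vanish, Wolf's criterion makes low-temperature BKT scaling at that slope a finite-size effect, in agreement with Ref. [9].

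The crossover points reported in Ref. [3] are $\Delta\mu_{co}/\epsilon=0.3$, $0.5$, and $1.2$ at $k_BT/\epsilon=0.4$, $0.63$, and $1.7$. They give $\Delta\mu_{co}/k_BT=0.75$, $0.79$, and $0.71$. This is consistent with $k_BT$ being the scale of the crossover. It is not a test of Theorem 3, because those slopes and temperatures are not small.

Several points remain unproved:

- Wolf's criterion itself is a renormalization-group prediction.
- The errors in Eq. (2) are uniform in $L$, but we have not shown that $f_1$, or the temperature threshold in statement 2 of Theorem 3, can be chosen independently of $L$.
- We have not shown that $\lambda_\parallel$ has only one zero.

## Conclusions

For the RSOS model with interface-limited growth or recession, at low temperatures and near the (001) or (111) surface:

- At weak drive, the kinetic coefficient per step increases with the step density by the factor $1+\pi^2\rho^2/12$. Wolf's product is $-\pi^2(\Delta\mu/k_BT)^2/4$ to leading order, which corresponds to a BKT-rough surface.
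- At strong drive, the steps retard one another and Wolf's product is positive, which corresponds to a KPZ-rough surface.
- In every sufficiently large system, the product changes sign as $\Delta\mu$ increases at a suitable fixed slope. The relevance of the driving force thus follows from Wolf's criterion.
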